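\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A direct proof of Kaplansky density for analytic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daws proved a Kaplansky density theorem for the graphs of the analytic
generators of a one-parameter automorphism group, by locating the von Neumann
algebra graph inside the bidual of the $C^*$-algebra graph. We give a short
direct proof. The approximants are given by one explicit formula, and the
required norm bound is one line of operator inequalities. No theory of analytic
generators is needed beyond the definition.
\end{abstract}

\section{The theorem}

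Let $(\alpha_t)_{t\in\R}$ be a weak$^*$-continuous group of $*$-automorphisms of
a von Neumann algebra $M$. Let $A\subseteq M$ be a weak$^*$-dense invariant
$C^*$-subalgebra, not necessarily unital, such that $t\mapsto\alpha_t(a)$ is norm
continuous for each $a\in A$.

Fix $z\in\C$, and let $S$ be the closed horizontal strip between $\R$ and $\R+z$.
The graph $\G_M$ of the analytic extension $\alpha_z$ on $M$ \cite{CZ,D} consists
of the pairs $(\Phi(0),\Phi(z))$, where $\Phi\colon S\to M$ is
weak$^*$-continuous, is holomorphic in the interior of $S$, and satisfies
\[
  \Phi(t)=\alpha_t(\Phi(0))\qquad(t\in\R).
\]
The graph $\G_A\subseteq\G_M$ is defined in the same way, using norm-continuous
maps $\Phi\colon S\to A$.

\begin{theorem}
Every $(x,y)\in\G_M$ lies in the weak$^*$-closure of
\[
  K=\{(a,b)\in\G_A:\ \|a\|\le\|x\|,\ \|b\|\le\|y\|\}.
\]
In particular, the unit ball of $\G_A$ is weak$^*$-dense in the unit ball of
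$\G_M$, both in $M\oplus_\infty M$ and in $M\oplus_1M$.
\end{theorem}

The second sentence is the main theorem of Daws \cite[Theorem~5.1]{D}. Since $K$
is convex, its weak$^*$ and $\sigma$-strong$^*$ closures agree
\cite[Theorem~II.2.6]{T}, so the $\sigma$-strong$^*$ version
\cite[Corollary~5.8]{D} follows too.

\paragraph{The known proof.}
The only earlier proof I know is that of \cite{D}; the addendum \cite{D2}
concerns preliminary material and leaves it unchanged. That proof rests on the
closedness of $\alpha_z$, on a core theorem obtained from Wiener's Tauberian
theorem, and on Zsid\'o's theorem identifying the adjoint of $\alpha_z$. It takes
the central projection $e\in A^{**}$ with $M\cong eA^{**}$, shows that $(e,e)$
preserves $\G_A^{\perp\perp}$, identifies $\G_M$ with $(e,e)\G_A^{\perp\perp}$,
and applies Goldstine's theorem.\footnote{The invariance step is delicate. The
proof of \cite[Theorem~5.4]{D} uses that a weak$^*$-continuous analytic orbit
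$S\to A^*$ stays weak$^*$-continuous after multiplication by $e$. At the boundary
of $S$ this needs a further argument, since multiplication by $e$ is not
weak$^*$-continuous on $A^*$ unless $e=1$. The issue does not arise here.}

\paragraph{What is new.}
The contribution is the proof, which uses none of these ingredients. Its one
substantial input is the classical Kaplansky theorem, which is the case $z=0$ and
is also used in \cite{D}. We approximate $x$ with the right norm, smooth the
approximant, and divide it by an explicit analytic function that removes the
excess norm at $z$. This bounds the two coordinates separately, so the two norms
on $M\oplus M$ are treated at once.

Gaussian smoothing is standard. Damping by an analytic function whose real part
dominates the excess is the idea of the Hoffman--Wermer approximation theorem for
uniform algebras (see \cite{G}). Resolvents $(1+h)^{-1}$ with $\re h\ge0$ are
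used in a similar spirit in noncommutative $H^\infty$ theory, for example by Ueda
\cite[Theorem~2.1]{U}. Our observation is that, for a flow, a suitable $h$ comes
from averaging against a Cauchy kernel, and the Schwarz inequality then gives the
exact bound.

\section{Averaging operators}

We use the following textbook facts. The unit ball of $A$ is
$\sigma$-strong$^*$-dense in the unit ball of $M$ (Kaplansky \cite{K}; see
\cite[Theorem~II.4.8]{T}). On bounded sets, multiplication is jointly
$\sigma$-strong$^*$-continuous. By polynomial approximation, so is the continuous
functional calculus of self-adjoint elements.

For $f\in L^1(\R)$ and $v\in M$, define the weak$^*$ integral
\[
  T_fv=\int_\R f(t)\,\alpha_t(v)\,dt .
\]
Then $\|T_f\|\le\|f\|_1$ and $\alpha_sT_f=T_f\alpha_s=T_{f(\cdot-s)}$ for real
$s$. We have $T_fA\subseteq A$, since on $A$ the integral converges in norm. The
map $T_f$ is weak$^*$-continuous: for $\omega\in M_*$, the function
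$t\mapsto\omega\circ\alpha_t$ is weakly continuous, hence measurable by Pettis's
theorem, so $\omega\circ T_f=\int f(t)\,\omega\circ\alpha_t\,dt$ is a Bochner
integral in $M_*$.

If $f$ is a probability density, then $T_f$ is unital and positive. Expanding
$\int f(t)\,|\alpha_t(v)-T_fv|^2\,dt\ge0$, where $|u|^2=u^*u$, gives the Schwarz
inequality
\begin{equation}\label{schwarz}
  (T_fv)^*(T_fv)\le T_f(v^*v).
\end{equation}
Together with weak$^*$-continuity, this shows that $T_f$ is
$\sigma$-strong$^*$-continuous. By linearity the same holds for every
$f\in L^1(\R)$.

We need a Gaussian kernel and a Cauchy kernel. Fix $n>0$ and $L>|\im z|$, and put
\[
  g(\zeta)=\frac{n}{\sqrt\pi}\,e^{-n^2\zeta^2},\qquad
  k(\zeta)=\frac{C}{L^2+\zeta^2},
\]
where $C>0$ is chosen as follows. For $|\im\zeta|<L$ we have
$\re(L^2+\zeta^2)>0$, and hence $\re k(\zeta)>0$. Thus $t\mapsto\re k(t-z)$ is
continuous, strictly positive, and asymptotic to $C/t^2$ as $|t|\to\infty$. So we
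can take $C$ large enough that
\begin{equation}\label{dominate}
  g(t)\le 2\re k(t-z)\qquad(t\in\R).
\end{equation}
For $|\im w|<L$, write
\[
  R_w=T_{g(\cdot-w)},\qquad Q_w=T_{k(\cdot-w)},\qquad R=R_0 .
\]
Both kernels are holomorphic in $w$ and are $O(1/(1+t^2))$, locally uniformly in
$w$. Hence $R_w$ and $Q_w$ are norm-holomorphic in $w$ on a neighbourhood of $S$.
For real $t$ we have $R_t=\alpha_tR=R\alpha_t$ and $Q_t=\alpha_tQ_0$.

\section{Proof of the theorem}

Let $(x,y)=(\Phi(0),\Phi(z))\in\G_M$. As $n\to\infty$, the Gaussians $g*g$ form
an approximate identity, so $R^2v=T_{g*g}v\to v$ weak$^*$ for each $v\in M$. It
therefore suffices to show, for fixed $n$, that $(R^2x,R^2y)$ lies in the
weak$^*$-closure of $K$.

The function $w\mapsto R_wx-R\Phi(w)$ is weak$^*$-continuous on $S$, holomorphic
in the interior, and zero on $\R$. By Schwarz reflection, applied after composing
with normal functionals, it vanishes on $S$. Thus
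\begin{equation}\label{shift}
  R_zx=Ry .
\end{equation}
If $y=0$, then $R_{z+t}x=\alpha_t(R_zx)=0$ for all real $t$. The identity theorem
gives $Rx=0$, and we are done. Otherwise we rescale $(x,y)$ so that $\|y\|=1$.

\paragraph{The approximants.}
Given $a\in A$ with $\|a\|\le\|x\|$, put
\[
  b=R_za,\qquad p=(b^*b-1)_+ .
\]
Then $p\in A_+$, because $s\mapsto\max(s-1,0)$ vanishes at $0$, and $b^*b\le1+p$.
Define
\begin{equation}\label{formula}
  \boxed{\,F(w)=(RR_wa)\,(1+Q_wp)^{-1}\,}\qquad(w\in S).
\end{equation}
To see that this makes sense, let $h=Q_wp$. Then
\[
  h+h^*=\int_\R2\re k(t-w)\,\alpha_t(p)\,dt\ge0,
\]
so $(1+h)^*(1+h)\ge1$ and $(1+h)(1+h)^*\ge1$. Hence $1+h$ is invertible in the
$C^*$-algebra $A+\C1$, and
\begin{equation}\label{contraction}
  \|(1+Q_wp)^{-1}\|\le1 .
\end{equation}
This argument works whenever $|\im w|<L$. Since $A$ is an ideal in $A+\C1$, the
function $F$ is $A$-valued and norm-holomorphic on a neighbourhood of $S$. For
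real $t$ we have $F(t)=\alpha_t(F(0))$, because $\alpha_t$ preserves products and
inverses. Therefore $(F(0),F(z))\in\G_A$.

\paragraph{The norm bounds.}
By \eqref{contraction}, $\|F(0)\|\le\|R^2a\|\le\|x\|$. Next,
$F(z)=(Rb)(1+h)^{-1}$ with $h=Q_zp$. Using \eqref{schwarz}, then $b^*b\le1+p$,
then \eqref{dominate}, we obtain
\[
  (Rb)^*(Rb)\ \le\ R(b^*b)\ \le\ 1+Rp\ \le\ 1+h+h^*\ \le\ (1+h)^*(1+h).
\]
Multiplying by $(1+h)^{-1}$ on the right and by its adjoint on the left gives
$F(z)^*F(z)\le1$. Hence $(F(0),F(z))\in K$.

\paragraph{Convergence.}
By Kaplansky's theorem, choose a net $(a_j)$ in $A$ with $\|a_j\|\le\|x\|$ and
$a_j\to x$ $\sigma$-strong$^*$. Form $b_j$, $p_j$ and $F_j$ from $a_j$ as above.
All nets that follow are bounded, and all limits are $\sigma$-strong$^*$.

By \eqref{shift}, $b_j\to Ry$. Since $\|Ry\|\le1$, it follows that
\[
  p_j\to\big((Ry)^*(Ry)-1\big)_+=0 .
\]
So $Q_wp_j\to0$ for each $w\in S$, and by \eqref{contraction},
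\[
  1-(1+Q_wp_j)^{-1}=(1+Q_wp_j)^{-1}(Q_wp_j)=(Q_wp_j)(1+Q_wp_j)^{-1}\to0 .
\]
Now \eqref{formula} gives $F_j(w)\to RR_wx$. Taking $w=0$ and $w=z$, and using
\eqref{shift} once more, we conclude that
\[
  K\ni\big(F_j(0),F_j(z)\big)\longrightarrow(R^2x,R^2y).
\]
This proves the theorem. \qed

\end{document}
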